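\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Sch{{\mathcal S}}
\def\O{\mathcal O}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\aa{{\mathsf a}}
\def\jxi{\langle\xi\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[Superposition beyond WKB breakdown]{Nonlinear superposition beyond the breakdown of WKB analysis for the cubic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

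\begin{abstract}
We study the semiclassical defocusing cubic Schr\"odinger equation, starting from finitely many WKB states with disjoint compact supports. Carles proved that these states evolve independently, up to $\O(\eps^\infty)$, for a short time, and suggested that this might persist after WKB analysis breaks down. We prove that it does in dimension one without potential: superposition holds whenever the individual waves are still separated, whatever singularities the limiting Euler equations have developed. We also prove a finite speed of propagation, valid for all time, which gives an explicit lower bound for the interaction time and global superposition for outgoing states. In any dimension, and with a potential, we prove superposition up to the first contact or the first breakdown of a state on its own support.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
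Let $d\ge1$ and $\gamma\ge0$. We are interested in the limit $\eps\to0$ in
\begin{equation}\label{eq:NLS}
i\eps\d_tu^\eps+\frac{\eps^2}{2}\Delta u^\eps=Vu^\eps+\eps^\gamma|u^\eps|^2u^\eps,
\qquad u^\eps_{\mid t=0}=\sum_{j=1}^N\alpha_je^{i\varphi_j/\eps},
\end{equation}
for $x\in\R^d$, in the framework of Carles \cite{Ca23}.

\begin{assumption}\label{hyp}
The functions $V,\varphi_1,\dots,\varphi_N$ belong to $C^\infty(\R^d,\R)$, and the derivatives of $V$ of order at least two are bounded. The functions $\alpha_j\in C_0^\infty(\R^d,\C)\setminus\{0\}$ have pairwise disjoint supports.
\end{assumption}

We denote by $u_j^\eps$ the solution of the same equation with datum $\alpha_je^{i\varphi_j/\eps}$. A quantity is $\O(\eps^\infty)$ if it is $\O(\eps^k)$ as $\eps\to0$, for every $k$. We say that \emph{superposition holds} on a set of times $I$ if
\begin{equation}\label{eq:superp}
\sup_{t\in I}\Big\|u^\eps(t)-\sum_{j=1}^Nu_j^\eps(t)\Big\|_{L^2\cap L^\infty}=\O(\eps^\infty).
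\end{equation}
The main theorem of \cite{Ca23} states that \eqref{eq:superp} holds on $[0,T^*]$ for some $T^*>0$ independent of $\eps$. The proof truncates the phases and applies the WKB construction of \cite{Gre98,Ca07}. In the strongly nonlinear case $\gamma=0$, it requires a smooth solution of the compressible Euler equations. For $V=0$ this solution has compact support, so it breaks down in finite time \cite{MUK86}, however far apart the states are. Moreover, $T^*$ depends on the truncation \cite[Section~5]{Ca23}.

It is suggested in \cite[Section~1.2]{Ca23} that \eqref{eq:superp} might outlive WKB analysis. The obstacle is stability. When $\gamma=0$, Gronwall's lemma amplifies errors by $e^{Ct/\eps}$ at best, which is too much for tails of size $\O(\eps^\infty)$. The hyperbolic energy estimates which avoid this loss are no longer available after breakdown.

\subsection{Main results}
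Throughout, we set
\[
\kappa=\eps^{\gamma/2},\qquad \kappa_0=\lim_{\eps\to0}\kappa=
\begin{cases}1&\text{if }\gamma=0,\\0&\text{if }\gamma>0.\end{cases}
\]
Consider first $d=1$ and $V=0$. All solutions are then global. We suppose that the supports are ordered (see Remark~\ref{rem:order}):
\begin{equation}\label{eq:order}
\max\supp\alpha_j<\min\supp\alpha_{j+1},\qquad 1\le j<N.
\end{equation}
From the initial Riemann invariants $\lambda_j^\pm=\varphi_j'\pm2\kappa_0|\alpha_j|$, we define two fronts for each state,
\[
\ell_j(t)=\min_{y\in\supp\alpha_j}\big(y+t\lambda_j^-(y)\big),\qquad
r_j(t)=\max_{y\in\supp\alpha_j}\big(y+t\lambda_j^+(y)\big),
\]
and the contact time
\[
T_c=\inf\{t>0:\ r_j(t)\ge\ell_{j+1}(t)\text{ for some }j\}\in(0,\infty].
\]

\begin{theorem}\label{theo:1D}
Let $d=1$, $V=0$, $\gamma\ge0$, and suppose that Assumption~\ref{hyp} and \eqref{eq:order} hold.
\begin{enumerate}
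\item For every $\delta>0$, $u_j^\eps=\O(\eps^\infty)$ uniformly on
\[
\big\{(t,x):\ t\ge0,\ \dist\big(x,[\ell_j(t),r_j(t)]\big)\ge\delta(1+t)\big\}.
\]
\item Superposition holds on $[0,T]$ for every $T<T_c$.
\item If $\max_{\supp\alpha_j}\lambda_j^+<\min_{\supp\alpha_{j+1}}\lambda_{j+1}^-$ for $1\le j<N$, then $z^\eps=u^\eps-\sum_ju_j^\eps$ satisfies
\[
\sup_{t\ge0}\Big(\|z^\eps(t)\|_{L^\infty}+(1+t)^{-1/3}\|z^\eps(t)\|_{L^2}\Big)=\O(\eps^\infty).
\]
\end{enumerate}
\end{theorem}

No assumption is made on shocks or caustics. The fronts $\ell_j,r_j$ are only bounds for the location of $u_j^\eps$. The next statement uses its actual location instead.

\begin{theorem}\label{theo:sep}
Under the assumptions of Theorem~\ref{theo:1D}, let $I\subset[0,\infty)$ be bounded, $\delta>0$, and let $X_1\le\dots\le X_{N-1}$ be bounded functions on $I$. Set $X_0=-\infty$ and $X_N=+\infty$. Suppose that for each $j$, $u_j^\eps=\O(\eps^\infty)$ uniformly on
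\[
\big\{(t,x):\ t\in I,\ x\le X_{j-1}(t)+\delta\ \text{ or }\ x\ge X_j(t)-\delta\big\}.
\]
Then superposition holds on $I$.
\end{theorem}

Our third result concerns the general case. We call the $j$-th state \emph{regular on $[0,T]$} if there exist $a_j,\phi_j\in C_0^\infty([0,T]\times\R^d)$, with $\phi_j$ real, $a_j(0)=\alpha_j$, $\phi_j(0)=\varphi_j$ on $\supp\alpha_j$, and
\begin{equation}\label{eq:reg}
\left\{
\begin{aligned}
&a_j\Big(\d_t\phi_j+\frac12|\nabla\phi_j|^2+V+\kappa_0|a_j|^2\Big)=0,\\
&\d_ta_j+\nabla\phi_j\cdot\nabla a_j+\frac12a_j\Delta\phi_j=0.
\end{aligned}\right.
\end{equation}
Thus no equation is imposed on the phase in the vacuum.

\begin{theorem}\label{theo:multiD}
Let $d\ge1$, $\gamma\ge0$, and suppose that Assumption~\ref{hyp} holds. Let $T>0$ be such that every state is regular on $[0,T]$, and the sets $\supp a_j(t)$ are pairwise disjoint for each $t\in[0,T]$. Then for $\eps$ small, $u^\eps$ and the $u_j^\eps$ exist in $C([0,T],\Sch(\R^d))$, and superposition holds on $[0,T]$.
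\end{theorem}

These hypotheses hold for small $T$ by the local theory of \cite{Gre98,Ca07}, so Theorem~\ref{theo:multiD} contains the superposition principle of \cite{Ca23}. They involve no truncation, and may hold for every $T$. This is the case when $V=0$, $\gamma>0$ and $\varphi_j=|x|^2/2$, since then $\supp a_j(t)=(1+t)\supp\alpha_j$. Conversely, overlap always produces interference. This extends, at the level of \eqref{eq:superp}, the example given for $\gamma=1$ and linear phases in \cite[Proposition~1.5]{Ca23}.

\begin{proposition}\label{prop:fail}
Under Assumption~\ref{hyp}, let $N=2$, and let both states be regular on $[0,T]$. If $a_1a_2\not\equiv0$, then superposition does not hold on $[0,T]$.
\end{proposition}

\begin{remark}[Theorem~\ref{theo:1D} goes beyond breakdown]
Let $d=1$, $V=0$, $\gamma=0$ and $\varphi_j=k_jx$. We recall why regularity is lost, in the spirit of \cite{MUK86}. By Galilean invariance, take $k_j=0$. Let $L$ be the diameter of $\supp\alpha_j$, $x_0$ the midpoint of its convex hull, and $m=\|\alpha_j\|_{L^2}^2$. If the state is regular on $[0,T]$, the extreme points of the support feel no force and stay at rest. Hence $M(t)=\int(x-x_0)^2|a_j|^2dx\le mL^2/4$. On the other hand, $M'(0)=0$ and $M''\ge\int|a_j|^4\ge m^2/L$. Therefore $T^2\le L^3/(2m)$.

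This bound does not involve the distances between the states, while $T_c$ tends to infinity with them. If $k_{j+1}-k_j>2\|\alpha_j\|_{L^\infty}+2\|\alpha_{j+1}\|_{L^\infty}$ for all $j$, then every state breaks down, and yet superposition holds on every bounded time interval.
\end{remark}

\begin{remark}[Scope]\label{rem:order}
In dimension one, any data satisfying Assumption~\ref{hyp} can be split into finitely many pieces satisfying \eqref{eq:order}. One may then apply Theorem~\ref{theo:1D} to $u^\eps$ and to each $u_j^\eps$. Theorems~\ref{theo:1D} and \ref{theo:sep} rely on complete integrability. We do not know whether superposition survives breakdown for $d\ge2$, or for a general potential.
\end{remark}

Let us place the one-dimensional results in the literature. The semiclassical limit after breaking was described by Jin, Levermore and McLaughlin \cite{JLM} in a weak sense; see also the survey \cite{Mi16}. Pointwise asymptotics are known for particular data, such as steps \cite{Je15}, and Miller and Qin \cite{MQ15} identified a vacuum region in a boundary value problem. Bessonov and Gubkin \cite{BG24} proved a localization estimate for the Ablowitz--Ladik lattice by means of Schur functions. We are not aware of an earlier result giving \eqref{eq:superp} after breakdown.

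Our proof does not compute the asymptotics of any solution. It compares two exact solutions, and several of its tools are borrowed. Dividing the solutions of two Riemann--Hilbert problems is standard since Deift and Zhou \cite{DZ93}, and the $\bar\d$ formulation is due to McLaughlin and Miller \cite{MM06}. The continuation of the reflection coefficient under a one-sided condition on the data was used for KdV by Rybkin \cite{Ry13}. Lemma~\ref{lem:glue} is related to the local Borg--Marchenko theorem \cite{Si99}. Lemma~\ref{lem:weyl} is classical Weyl theory, which is also the basis of the recent work \cite{Kl26} on non-decaying data.

The new point is that at distance $\eps|\ln\eps|$ from the real spectral axis, the exponentially large factors in the scattering data and in the Jost solutions cancel. Only powers of $\eps$ are lost, and tails of size $\O(\eps^\infty)$ become harmless.

\subsection{Content}
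In Section~\ref{sec:mono}, we estimate the scattering data of one WKB state. Section~\ref{sec:comp} compares two solutions. Theorems~\ref{theo:1D} and \ref{theo:sep} are proved in Section~\ref{sec:sep}. Section~\ref{sec:multiD}, which is independent of the previous ones, contains the proofs of Theorem~\ref{theo:multiD} and Proposition~\ref{prop:fail}.

We work with the unknown $q=\kappa u^\eps$, which solves
\begin{equation}\label{eq:q}
i\eps\d_tq+\frac{\eps^2}{2}\Delta q=Vq+|q|^2q.
\end{equation}
Dividing by $\kappa$ does not affect $\O(\eps^\infty)$ bounds. The dependence on $\eps$ is usually omitted from the notation, and $\eps$ is always small.

\section{The monokinetic case: direct scattering}\label{sec:mono}

In Sections~\ref{sec:mono}--\ref{sec:sep}, $d=1$ and $V=0$. We write $\lambda=\xi+i\tau$, $\jxi=(1+\xi^2)^{1/2}$, $\C_+=\{\tau>0\}$, and
\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
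\]

\subsection{Jost solutions}
For $q\in\Sch(\R)$, consider the Zakharov--Shabat system
\begin{equation}\label{eq:ZS}
\eps\d_x\psi=\begin{pmatrix}i\lambda/2&q\\ \bar q&-i\lambda/2\end{pmatrix}\psi.
\end{equation}
We use the following classical facts, in which $\eps$ is fixed; see \cite[Part One, Chapter~I]{FT} or \cite{DZ03}, up to a change of scale.

\smallbreak\noindent
(S1) For $\tau\ge0$, \eqref{eq:ZS} has unique solutions $\psi^\pm=e^{\pm i\lambda x/(2\eps)}m^\pm$ such that $m^+\to e_1$ as $x\to+\infty$ and $m^-\to e_2$ as $x\to-\infty$. The functions $m^\pm$ are bounded and continuous on $\R\times\overline{\C_+}$, and holomorphic in $\lambda\in\C_+$. The Wronskian $\aa(\lambda)=\det(\psi^+,\psi^-)$ has no zero in $\overline{\C_+}$, and tends to $1$ at infinity. For fixed $x$, as $\lambda\to i\infty$,
\[
m^+\to e_1,\qquad m^-\to e_2,\qquad \lambda m_1^-\to iq(x).
\]

\noindent
(S2) For $\lambda\in\R$, we have $\psi^-/\aa=R\,\psi^++\sigma\overline{\psi^+}$. This defines the reflection coefficient $R(\lambda)$.

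\smallbreak\noindent
(S3) Equation \eqref{eq:q} has a global flow on $\Sch(\R)$, along which
\[
\aa_{q(t)}=\aa_{q(0)},\qquad R_{q(t)}(\lambda)=e^{-i\lambda^2t/(2\eps)}R_{q(0)}(\lambda).
\]
Here and below, a subscript indicates the function used in \eqref{eq:ZS}.

\begin{lemma}\label{lem:weyl}
For $\tau\ge0$, $|\psi_1^-|<|\psi_2^-|$. For $\tau>0$, $|\psi_2^+|<|\psi_1^+|$ and
\begin{equation}\label{eq:weyl}
|\psi^+(x,\lambda)|^2\le\Big(1+\frac{2\|q\|_{L^\infty}}{\tau}\Big)|\aa(\lambda)|^2e^{-\tau x/\eps},\qquad x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
For a solution of \eqref{eq:ZS}, the function $Q=|\psi_1|^2-|\psi_2|^2$ satisfies
\[
\eps Q'=-\tau|\psi|^2,\qquad\text{and}\qquad \eps\big|(|\psi|^2)'\big|\le(\tau+2|q|)|\psi|^2.
\]
For $\psi^-$, we have $Q=-1$ if $\tau=0$, while $Q$ decreases strictly from $0$ if $\tau>0$. For $\psi^+$ and $\tau>0$,
\[
Q(x)=\frac\tau\eps\int_x^\infty|\psi^+|^2\ge\frac{\tau}{\tau+2\|q\|_{L^\infty}}|\psi^+(x)|^2>0.
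\]
Since $\eps Q'\le-\tau Q$, the function $Qe^{\tau x/\eps}$ is nonincreasing. It is at most $|m_1^+|^2$. Finally, $m_1^+\to\aa$ as $x\to-\infty$, because $\aa=m_1^+m_2^--m_2^+m_1^-$. So $Qe^{\tau x/\eps}\le|\aa|^2$, and \eqref{eq:weyl} follows.
\end{proof}

The quotient $f=\psi_1^-/\psi_2^-$ is therefore continuous on $\overline{\C_+}$ and holomorphic in $\C_+$. It satisfies
\begin{equation}\label{eq:ric}
|f|<1,\qquad \eps\d_xf=i\lambda f+q-\bar qf^2,
\end{equation}
and by (S2), $fe^{-i\lambda x/\eps}\to R(\lambda)$ as $x\to+\infty$ for real $\lambda$.

If $q$ vanishes on $[b,\infty)$, then $fe^{-i\lambda x/\eps}$ is constant there. This extends $R$ continuously to $\overline{\C_+}$, holomorphically in $\C_+$, with
\begin{equation}\label{eq:right}
\psi^-=\aa\begin{pmatrix}Re^{i\lambda x/(2\eps)}\\e^{-i\lambda x/(2\eps)}\end{pmatrix}\quad\text{for }x\ge b,\qquad |R(\lambda)|\le e^{\tau b/\eps}.
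\end{equation}

\subsection{The reflection coefficient of a WKB state}
Let $v_0=\kappa\alpha e^{i\varphi/\eps}$, with $\alpha,\varphi$ smooth, $\varphi$ real, and $\supp\alpha\subset(-B,B)$. For $\delta>0$, set
\[
y_\delta(\xi)=\max\big\{y\in\supp\alpha:\ |\xi-\varphi'(y)|\le2\kappa_0|\alpha(y)|+\delta\big\},
\]
with $\max\emptyset=-\infty$. There is $\xi_0$ such that $y_\delta(\xi)=-\infty$ for $|\xi|>\xi_0$. The next lemma improves \eqref{eq:right}: up to a small error, $b$ can be replaced by the last turning point.

\begin{lemma}\label{lem:refl}
For all $\delta>0$ and $k\ge1$, there is $C$ such that for $\eps$ small, $\xi\in\R$ and $0<\tau\le1$,
\[
|R_{v_0}(\lambda)|\le Ce^{\tau(y_\delta(\xi)+\delta)/\eps}+C\eps^k\jxi^{-k}e^{\tau B/\eps}.
\]
\end{lemma}

\begin{proof}
Let $y_0=y_\delta(\xi)+\delta$ if this is finite, and $y_0=-B$ otherwise. By \eqref{eq:right}, we may suppose $y_0<B$. We work on $J=[y_0,B]$. With $\beta=\kappa\alpha$ and $\mu=\lambda-\varphi'$, the function $h=fe^{-i\varphi/\eps}$ solves
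\begin{equation}\label{eq:h}
\eps h'=i\mu h+\beta-\bar\beta h^2,\qquad |h|<1.
\end{equation}

\emph{Step 1: an approximate solution.} On $J\cap\supp\alpha$ we have $|\mu|\ge2|\beta|+\delta/2$ for $\eps$ small. Hence $|\mu|\ge c\jxi$ and $|2\beta/\mu|\le\theta_0<1$ on this set, uniformly in $\eps$ and $\lambda$. In a neighborhood of it in $J$, define $s=(1-4|\beta|^2/\mu^2)^{1/2}$ with $\RE s>0$, and
\[
h_0=\frac{2i\beta}{\mu(1+s)},\qquad
h_n=\frac1{i\mu s}\Big(h_{n-1}'+\bar\beta\sum_{0<l<n}h_lh_{n-l}\Big),\quad n\ge1.
\]
These functions vanish outside $\supp\alpha$, so they extend smoothly by zero to $J$. We have $|h_0|\le\theta_0$, and by induction every derivative of $h_n$ is $\O(\jxi^{-n-1})$. Moreover,
\[
i\mu h_0+\beta-\bar\beta h_0^2=0,\qquad i\mu-2\bar\beta h_0=i\mu s.
\]
It follows that $g=\sum_{n=0}^k\eps^nh_n$ satisfies $|g|\le\theta:=(1+\theta_0)/2$ for $\eps$ small, $g(B)=0$, and
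\begin{equation}\label{eq:g}
\eps g'=i\mu g+\beta-\bar\beta g^2+\zeta,\qquad |\zeta|\le C\eps^{k+1}\jxi^{-k}.
\end{equation}

\emph{Step 2: contraction.} Let $w=(h-g)/(1-\bar gh)$, so that $|w|<1$. From \eqref{eq:h} and \eqref{eq:g},
\begin{align*}
\eps(h-g)'&=\big(i\mu-\bar\beta(h+g)\big)(h-g)-\zeta,\\
\eps(1-\bar gh)'&=2\tau\bar gh-(\beta\bar g+\bar\beta h)(1-\bar gh)-h\bar\zeta.
\end{align*}
Therefore
\[
\eps w'=\Big(i\RE\mu+\beta\bar g-\bar\beta g-\tau\frac{1+\bar gh}{1-\bar gh}\Big)w+\frac{wh\bar\zeta-\zeta}{1-\bar gh}.
\]
The first three terms in the bracket add up to an imaginary number. The function $P=\RE\frac{1+\bar gh}{1-\bar gh}$ satisfies $P\ge c_1:=\frac{1-\theta}{1+\theta}$. Since $|\bar gh-|g|^2|\le2|w|$, we also have $P\ge1-C|w|$. Duhamel's formula gives
\begin{equation}\label{eq:w}
|w(x)|\le|w(y_0)|\exp\Big(-\frac\tau\eps\int_{y_0}^xP\Big)+C\eps^k\jxi^{-k},\qquad x\in J.
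\end{equation}
Using $P\ge c_1$ in \eqref{eq:w}, we first obtain $\frac\tau\eps\int_J|w|\le C$. Using then $P\ge1-C|w|$, we obtain
\[
|w(B)|\le C|w(y_0)|e^{-\tau(B-y_0)/\eps}+C\eps^k\jxi^{-k}.
\]
Now $|w(B)|=|f(B)|=|R_{v_0}|e^{-\tau B/\eps}$. If $y_\delta(\xi)=-\infty$, then $h(y_0)=g(y_0)=0$, so $w(y_0)=0$. The lemma follows.
\end{proof}

\section{Comparing two solutions}\label{sec:comp}

For $0<\eta\le1/2$, we introduce the curved strip
\[
\Omega_\eta=\{\lambda:\ \eta\le\jxi\tau\le2\eta\}.
\]
It narrows at infinity so that the factor in (S3) stays bounded on it.

\subsection{A $\bar\d$ argument}

\begin{lemma}\label{lem:dbar}
There is an absolute constant $C_*$ with the following property. Let $q,p\in\Sch(\R)$, $x\in\R$ and $0<\eta\le1/2$. Suppose that $R_q-R_p$ extends to a function $D$ which is continuous on $\overline{\C_+}$, holomorphic in $\C_+$, and bounded on $\{0\le\jxi\tau\le2\eta\}$. Set
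\[
\omega=\frac1\eta\sup_{\lambda\in\Omega_\eta}\jxi^3|D(\lambda)|\,|\psi_p^+(x,\lambda)|^2.
\]
If $C_*\omega\le1$, then $|q(x)-p(x)|\le C_*\omega$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi_0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and let $\chi(\lambda)=\chi_0(\jxi\tau/\eta)$. Then $\bar\d\chi$ is supported in $\Omega_\eta$, and $|\bar\d\chi|\le C\jxi/\eta$. The matrix $M=(\psi^+,\psi^-/\aa)$ has determinant one. Define
\[
H(\lambda)=M_q(x,\lambda)\big({\rm I}-\chi DE\big)M_p(x,\lambda)^{-1},\qquad\tau\ge0.
\]
The exponentials cancel in $M_qM_p^{-1}$, and the operator norm of $M_qEM_p^{-1}$ is $|\psi_q^+||\psi_p^+|$. By (S1), $H$ is thus bounded; we need no quantitative bound at this stage. Also by (S1),
\begin{equation}\label{eq:recon}
H\to{\rm I},\qquad\lambda H_{12}\to i\big(q(x)-p(x)\big)\qquad\text{as }\lambda\to i\infty.
\end{equation}

On the real axis, (S2) reads $M=\Psi({\rm I}+RE)$, where $\Psi=(\psi^+,\sigma\overline{\psi^+})$ satisfies $\Psi=\sigma\overline\Psi\sigma$. Since $E^2=0$, we get $H=\Psi_q\Psi_p^{-1}=\sigma\overline H\sigma$ on $\R$. Hence the formula $H(\lambda)=\sigma\overline{H(\bar\lambda)}\sigma$ extends $H$ to a bounded continuous function on $\C$. By Morera's theorem, it is holomorphic near $\R$. Using $E^2=0$ again, we find $\bar\d H=HW$ on $\C$, where
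\[
W=-\bar\d\chi\,D\,M_pEM_p^{-1}\quad\text{in }\C_+,\qquad W(\lambda)=\sigma\overline{W(\bar\lambda)}\sigma\quad\text{in the lower half-plane}.
\]
The function $W$ is supported in $\{|\tau|\le1\}$, and $|W|\le C\omega\jxi^{-2}$. By Liouville's theorem and \eqref{eq:recon},
\begin{equation}\label{eq:cauchy}
H(\lambda)={\rm I}+\frac1\pi\int_\C\frac{H(z)W(z)}{\lambda-z}\,dA(z),
\end{equation}
where $dA$ is the area measure. Thus $\|H\|_{L^\infty}\le1+C\omega\|H\|_{L^\infty}$, and $\|H\|_{L^\infty}\le2$ if $\omega$ is small enough. Multiplying the entry $(1,2)$ of \eqref{eq:cauchy} by $\lambda$ and letting $\lambda\to i\infty$, we get $|q(x)-p(x)|\le\frac2\pi\|W\|_{L^1}\le C\omega$.
\end{proof}

\subsection{Data separated by a vacuum}

\begin{lemma}\label{lem:glue}
Let $v_0,p_0\in C_0^\infty(\R)$, with $\supp v_0\subset(-\infty,b]$ and $\supp p_0\subset[b',\infty)$, where $b<b'$. Let $q_0=v_0+p_0$. Then on $\R$,
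\[
R_{q_0}-R_{p_0}=D_0:=\frac{\aa_{v_0}R_{v_0}}{\aa_{q_0}\aa_{p_0}}.
\]
The function $D_0$ is continuous on $\overline{\C_+}$, holomorphic in $\C_+$, bounded on $\{0\le\tau\le1\}$, and
\begin{equation}\label{eq:glue}
|D_0(\lambda)|\le\Big(1+\frac{\eps}{\tau(b'-b)}\Big)\frac{|R_{v_0}(\lambda)|}{|\aa_{p_0}(\lambda)|^2},\qquad\tau>0.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $0$ and evaluate all functions at $x=b'$. At this point,
\[
\psi_q^+=\psi_p^+,\qquad\psi_q^-=\psi_v^-,\qquad\psi_p^-=e^{-i\lambda b'/(2\eps)}e_2,
\]
and consequently $\psi_{p,1}^+=\aa_pe^{i\lambda b'/(2\eps)}$. For real $\lambda$, (S2) gives
\[
\psi_v^-/\aa_q-\psi_p^-/\aa_p=(R_q-R_p)\psi_p^+.
\]
In view of \eqref{eq:right}, the first component of this identity is the announced formula. The qualitative properties of $D_0$ follow from (S1) and \eqref{eq:right}. Next,
\[
\aa_q=\det(\psi_p^+,\psi_v^-)=\aa_p\aa_v\Big(1-R_ve^{i\lambda b'/\eps}\,\frac{\psi_{p,2}^+}{\psi_{p,1}^+}\Big).
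\]
By Lemma~\ref{lem:weyl} and \eqref{eq:right}, the last factor has modulus at least $1-e^{-\tau(b'-b)/\eps}$. We conclude with the inequality $(1-e^{-s})^{-1}\le1+1/s$ for $s>0$.
\end{proof}

The factor $|\aa_{p_0}|^{-2}$ in \eqref{eq:glue} exactly compensates the factor $|\aa|^2$ in \eqref{eq:weyl}, which may be exponentially large. This is the cancellation announced in the introduction.

\section{Separation of states}\label{sec:sep}

\subsection{A priori bounds}
Let $q$ solve \eqref{eq:q} with a datum $\kappa\alpha e^{i\varphi/\eps}$ as above. We claim that for $t\ge0$,
\begin{equation}\label{eq:apriori}
\|xq(t)\|_{L^2}\le C(1+t),\qquad\|q(t)\|_{L^\infty}\le C\eps^{-1/2}(1+t)^{-1/4}.
\end{equation}
Indeed, the conservation of mass and energy bounds $\|q\|_{L^2}$, $\|\eps\d_xq\|_{L^2}$ and $\|q\|_{L^4}$. This gives the first estimate, and the second one for $t\le1$. By the pseudo-conformal law (see \cite{Caz}), the quantity
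\[
\mathcal P(t)=\|(x+i\eps t\d_x)q\|_{L^2}^2+t^2\|q\|_{L^4}^4
\]
satisfies $\mathcal P'=t\|q\|_{L^4}^4\le\mathcal P/t$. So $\mathcal P(t)\le Ct$ for $t\ge1$, and then
\[
\|q\|_{L^\infty}^2\le\frac2{\eps t}\|q\|_{L^2}\|(x+i\eps t\d_x)q\|_{L^2}\le C\eps^{-1}t^{-1/2}.
\]

\subsection{Domain of influence}
The following result says that a state has no influence to the right of its own front, whatever WKB state lies there. It remains true after the two states have collided.

\begin{proposition}\label{prop:infl}
Let $v_0=\kappa\alpha e^{i\varphi/\eps}$ and $p_0=\kappa\tilde\alpha e^{i\tilde\varphi/\eps}$, with smooth real phases, $\alpha,\tilde\alpha\in C_0^\infty(\R)$, $\alpha\not\equiv0$ and $\supp\tilde\alpha\subset(\max\supp\alpha,\infty)$. The case $\tilde\alpha\equiv0$ is allowed. Let $v$, $p$, $q$ solve \eqref{eq:q} with data $v_0$, $p_0$, $v_0+p_0$. Let $\delta>0$, and
\[
r(t)=\max_{y\in\supp\alpha}\big(y+t\varphi'(y)+2t\kappa_0|\alpha(y)|\big).
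\]
\begin{enumerate}
\item[(i)] $q-p=\O(\eps^\infty)$ uniformly on $\{t\ge0,\ x\ge r(t)+\delta(1+t)\}$.
\item[(ii)] Let $I\subset[0,\infty)$ be bounded, and $X$ a bounded function on $I$. If $v=\O(\eps^\infty)$ uniformly on $\{t\in I,\ x\ge X(t)\}$, then $q-p=\O(\eps^\infty)$ uniformly on $\{t\in I,\ x\ge X(t)+\delta\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a scalar estimate.} Set
\[
G(t,x,\lambda)=R_{v_0}(\lambda)e^{i(\lambda x-\lambda^2t/2)/\eps},\qquad\text{so that}\quad|G|=|R_{v_0}|e^{\tau(\xi t-x)/\eps}.
\]
For a constant $\Lambda\ge1$, let
\[
\eta=\frac{\Lambda\eps|\ln\eps|}{1+t}.
\]
We will show that for every $n$, one can choose $\Lambda$ so that, for $\eps$ small,
\begin{equation}\label{eq:goal}
\sup_{\lambda\in\Omega_\eta}\jxi^5|G(t,x,\lambda)|\le C\eps^n,
\end{equation}
uniformly for $(t,x)$ in the region considered in (i) or (ii).

Let us check that this suffices. By (S3) and Lemma~\ref{lem:glue}, Lemma~\ref{lem:dbar} applies to $q(t)$ and $p(t)$, with $D=e^{-i\lambda^2t/(2\eps)}D_0$. Since $\aa_{p(t)}=\aa_{p_0}$, the estimates \eqref{eq:weyl}, \eqref{eq:glue} and \eqref{eq:apriori} give
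\[
|D|\,|\psi_{p(t)}^+|^2\le C\eps^{-1/2}\tau^{-2}|G|,\qquad0<\tau\le1.
\]
On $\Omega_\eta$ we have $1/\tau\le\jxi/\eta$. Hence \eqref{eq:goal} yields
\[
\omega\le C\eps^{n-1/2}\eta^{-3}\le C\eps^{n-4}(1+t)^3.
\]
Fix $m$, and take $n>4+4m$. For $t\le\eps^{-m}$, Lemma~\ref{lem:dbar} gives $|q-p|\le C\eps^m$. For $t\ge\eps^{-m}$, \eqref{eq:apriori} gives $|q-p|\le C\eps^{m/4-1/2}$. As $m$ is arbitrary, the proposition follows from \eqref{eq:goal}.

\smallbreak
\emph{Step 2: proof of \eqref{eq:goal} in case} (i). Apply Lemma~\ref{lem:refl} with $\delta/2$ in place of $\delta$, and write $y=y_{\delta/2}(\xi)$:
\begin{equation}\label{eq:two}
|G|\le Ce^{\tau(y+\delta/2+\xi t-x)/\eps}+C\eps^k\jxi^{-k}e^{\tau(B+\xi t-x)/\eps}.
\end{equation}
The first term is present only if $y$ is finite. In that case $|\xi|\le\xi_0$ and $\xi\le\varphi'(y)+2\kappa_0|\alpha(y)|+\delta/2$, so that
\[
y+\frac\delta2+\xi t-x\le r(t)+\frac\delta2(1+t)-x\le-\frac\delta2(1+t).
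\]
On $\Omega_\eta$, this term is thus at most $C\eps^{\Lambda\delta/(2\langle\xi_0\rangle)}$.

For the second term, note that $x\ge-C(1+t)$. Hence on $\Omega_\eta$,
\[
\tau(B+\xi t-x)\le C_1\tau\jxi(1+t)\le2C_1\Lambda\eps|\ln\eps|,
\]
with $C_1$ independent of $\Lambda$ and $k$. The second term is at most $C\eps^{k-2C_1\Lambda}\jxi^{-k}$. We obtain \eqref{eq:goal} by choosing first $\Lambda$, then $k$.

\smallbreak
\emph{Step 3: proof of \eqref{eq:goal} in case} (ii). For $|\xi|>\xi_0$, only the second term of \eqref{eq:two} is present. As $x$ is bounded from below, it is estimated as in Step~2, for any $\Lambda$.

To treat $|\xi|\le\xi_0$, consider
\[
\Theta(\lambda)=G(t,X(t),\lambda)-f_{v(t)}(X(t),\lambda),
\]
which is continuous on $\overline{\C_+}$ and holomorphic in $\C_+$. For real $\lambda$, (S3) gives $G(t,X,\lambda)=R_{v(t)}(\lambda)e^{i\lambda X/\eps}$. Integrating \eqref{eq:ric} from $X(t)$ to $+\infty$, we get for every $L>0$
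\[
|\Theta(\lambda)|\le\frac2\eps\|v(t)\|_{L^1(X(t),\infty)}
\le\frac C\eps\Big(L\|v(t)\|_{L^\infty(X(t),\infty)}+L^{-1/2}\|xv(t)\|_{L^2}\Big).
\]
Taking for $L$ a large negative power of $\eps$, we see that $\Theta=\O(\eps^\infty)$ on $\R$, uniformly for $t\in I$.

On the rectangle $\{|\xi|\le\xi_0+1,\ 0\le\tau\le2\}$, \eqref{eq:ric} and \eqref{eq:right} give $|\Theta|\le2e^{C_2\tau/\eps}$ for some $C_2>0$. The function $\Theta e^{iC_2\lambda/\eps}$ is thus bounded by $2$ on the rectangle, and is $\O(\eps^\infty)$ on its lower side. The harmonic measure of this side is bounded from below on $\{|\xi|\le\xi_0,\ 0<\tau\le1\}$. By the two-constants theorem, $\Theta e^{iC_2\lambda/\eps}=\O(\eps^\infty)$ on this last set.

On $\Omega_\eta$ we have $e^{C_2\tau/\eps}\le\eps^{-2C_2\Lambda}$. So for each fixed $\Lambda$, $\Theta=\O(\eps^\infty)$ on $\Omega_\eta\cap\{|\xi|\le\xi_0\}$. Since $|f|<1$, we infer that $|G(t,X(t),\lambda)|\le2$ there for $\eps$ small. For $x\ge X(t)+\delta$, this gives
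\[
|G(t,x,\lambda)|\le2e^{-\tau\delta/\eps}\le2\eps^{\Lambda\delta/((1+t)\langle\xi_0\rangle)}.
\]
As $I$ is bounded, \eqref{eq:goal} holds for $\Lambda$ large.
\end{proof}

The change $x\mapsto-x$ preserves the equation, so Proposition~\ref{prop:infl} has a mirror version, in which right fronts are replaced by left fronts.

\subsection{Proof of Theorems~\ref{theo:1D} and \ref{theo:sep}}
The first point of Theorem~\ref{theo:1D} is Proposition~\ref{prop:infl}(i) with $p=0$, together with its mirror version.

Let $U_n$ be the solution with datum $\sum_{j\le n}\alpha_je^{i\varphi_j/\eps}$, so that $U_1=u_1^\eps$ and $U_N=u^\eps$. This datum is a single WKB state: take any smooth phase equal to $\varphi_j$ near $\supp\alpha_j$ for each $j\le n$. Its right front is $\max_{j\le n}r_j$. In each case, we prove that for $t\in I$,
\begin{equation}\label{eq:step}
\begin{aligned}
&U_{n+1}-u_{n+1}^\eps\ \text{ and }\ U_n\ \text{ are }\O(\eps^\infty)\text{ for }x\ge X_n(t),\\
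&U_{n+1}-U_n\ \text{ and }\ u_{n+1}^\eps\ \text{ are }\O(\eps^\infty)\text{ for }x\le X_n(t),
\end{aligned}
\end{equation}
uniformly. This implies $U_{n+1}=U_n+u_{n+1}^\eps+\O(\eps^\infty)$ in $L^\infty(I\times\R)$.

For the second and third points of Theorem~\ref{theo:1D}, let $I=[0,T]$ and $I=[0,\infty)$, respectively. In both cases there is $\delta>0$ such that $\ell_{j+1}-r_j\ge2\delta(1+t)$ on $I$ for all $j$. In particular, $\max_{j\le n}r_j=r_n$. With $X_n=(r_n+\ell_{n+1})/2$, \eqref{eq:step} follows from Proposition~\ref{prop:infl}(i) and its mirror version, each used with and without the second state.

For Theorem~\ref{theo:sep}, we argue by induction on $n$. If $U_n=\sum_{j\le n}u_j^\eps+\O(\eps^\infty)$, then $U_n=\O(\eps^\infty)$ for $x\ge X_n(t)-\delta$. By assumption, $u_{n+1}^\eps=\O(\eps^\infty)$ for $x\le X_n(t)+\delta$. So \eqref{eq:step} follows from Proposition~\ref{prop:infl}(ii) and its mirror version.

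In all cases, $z^\eps=u^\eps-\sum_ju_j^\eps$ is $\O(\eps^\infty)$ in $L^\infty(I\times\R)$. The $L^2$ bounds follow from \eqref{eq:apriori} and
\[
\|z\|_{L^2}\le C\|z\|_{L^\infty}^{2/3}\|xz\|_{L^2}^{1/3}.
\]
This completes the proof of both theorems.\qed

\section{Arbitrary dimension, with a potential}\label{sec:multiD}

We now use the method of Grenier \cite{Gre98}, with a source term which accounts for the failure of the eikonal equation in the vacuum. A bound ``in $H^\infty$'' means a bound in $L^\infty([0,T],H^s(\R^d))$ for every $s$, as $\eps\to0$.

\subsection{Stability of approximate solutions}
Let $W\in C^\infty([0,T],\Sch(\R^d))$ be real, and let either $F=0$ or $F=V-W$. Consider
\begin{equation}\label{eq:Gre}
\left\{
\begin{aligned}
&\d_t\phi+\frac12|\nabla\phi|^2+W+|a|^2=0,\\
&\d_ta+\nabla\phi\cdot\nabla a+\frac12a\Delta\phi=\frac{i\eps}2\Delta a-\frac i\eps Fa.
\end{aligned}\right.
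\end{equation}
Then $q=ae^{i\phi/\eps}$ solves \eqref{eq:q} with $W+F$ in place of $V$.

For fixed $\eps$ and Schwartz data, \eqref{eq:Gre} has a local Schwartz solution, which can be continued as long as $\|a\|_{L^\infty}+\|\nabla^2\phi\|_{L^\infty}$ is bounded. Indeed, the Schr\"odinger equation has a Schwartz solution $q$ as long as $\|q\|_{L^\infty}$ is bounded (see \cite[Chapter~1]{CaBook}). One then solves the first equation by characteristics, with $|a|^2=|q|^2$, and sets $a=qe^{-i\phi/\eps}$.

The vector $U=(\RE a,\IM a,\frac12\nabla\phi)$ solves
\[
\d_tU+\sum_{l=1}^dA_l(U)\d_lU=\mathcal LU-\Big(0,0,\frac12\nabla W\Big).
\]
Here the matrices $A_l(U)$ are symmetric and linear in $U$. The operator $\mathcal L$ acts as $\frac{i\eps}2\Delta-\frac i\eps F$ on the amplitude and as zero on the velocity, so it is skew-symmetric. If $\underline U$ solves the same system with an additional source $S$, then $Z=U-\underline U$ solves
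\begin{equation}\label{eq:Z}
\d_tZ+\sum_lA_l(\underline U+Z)\d_lZ+\sum_lA_l(Z)\d_l\underline U=\mathcal LZ-S.
\end{equation}

\begin{lemma}\label{lem:stab}
Let $b,\Phi\in C^\infty([0,T],\Sch(\R^d))$ depend on $\eps$, with $\Phi$ real and $b$ supported in a fixed compact set. Suppose that $b$, $\nabla\Phi$ and $\d_t\Phi$ are bounded in $H^\infty$, and that $be^{i\Phi/\eps}$ solves \eqref{eq:q} up to a remainder which is $\O(\eps^\infty)$ in $H^\infty$. Then for $\eps$ small, the solution $q$ of \eqref{eq:q} with the same datum exists on $[0,T]$, and
\[
\sup_{t\in[0,T]}\big\|q-be^{i\Phi/\eps}\big\|_{L^2\cap L^\infty}=\O(\eps^\infty).
\]
\end{lemma}

\begin{proof}
Take $W=-\d_t\Phi-\frac12|\nabla\Phi|^2-|b|^2$ and $F=V-W$. All derivatives of $F$ of positive order are $\O(1+|x|)$, uniformly in $\eps$. The pair $(b,\Phi)$ solves the first equation of \eqref{eq:Gre} exactly. It solves the second one up to a source which has fixed compact support and is $\O(\eps^\infty)$ in $H^\infty$. Let $(a,\phi)$ solve \eqref{eq:Gre} with the same data, and consider \eqref{eq:Z} with $\underline U=(\RE b,\IM b,\frac12\nabla\Phi)$ and $Z(0)=0$.

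Fix $s=d+3$, and set
\[
\|Z\|_s^2=\sum_{|\beta|+|\beta'|\le s}\|x^{\beta'}(\eps\d)^\beta Z\|_{L^2}^2.
\]
Apply $x^{\beta'}(\eps\d)^\beta$ to \eqref{eq:Z} and perform the $L^2$ energy estimate. The commutators of this operator with $\eps\Delta$, $F/\eps$ and $A_l(\underline U)\d_l$, applied to $Z$, are bounded in $L^2$ by $C\|Z\|_s$. For $F/\eps$, this is because each derivative falling on $F$ brings a factor $\eps$, and removes one derivative from $Z$ at the cost of at most one power of $x$.

In the quadratic term $A_l(Z)\d_lZ$, the top order part is integrated by parts. In the other parts, we put the weight on the factor carrying more derivatives. The other factor carries at most $(s+1)/2$ derivatives, so it is bounded in $L^\infty$ by $C\|Z\|_{H^s}\le C\eps^{-s}\|Z\|_s$. We obtain
\[
\frac d{dt}\|Z\|_s\le C\|Z\|_s+C\eps^{-s}\|Z\|_s^2+\O(\eps^\infty).
\]
A continuity argument based on the condition $\|Z\|_s\le\eps^s$ shows that the solution exists on $[0,T]$ for $\eps$ small, and that $\|Z\|_{H^s}=\O(\eps^\infty)$. Integrating the first equation of \eqref{eq:Gre} in time gives $\phi-\Phi=\O(\eps^\infty)$ in $L^\infty$. The lemma follows.
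\end{proof}

\subsection{Proof of Theorem~\ref{theo:multiD}}
\emph{Step 1: a modified potential.} By the transport equation, $\supp a_j(t)$ is the image of $\supp\alpha_j$ under the flow of $\nabla\phi_j$. The supports of the $a_j$ in $[0,T]\times\R^d$ are therefore disjoint compact sets. Choose real functions $\chi_j\in C_0^\infty([0,T]\times\R^d)$ with disjoint supports, such that $\chi_j=1$ near $\supp a_j$. Set
\begin{gather*}
\underline a=\sum_ja_j,\qquad\underline\phi=\sum_j\chi_j\phi_j,\qquad K(t)=\supp\underline a(t),\\
W=-\d_t\underline\phi-\frac12|\nabla\underline\phi|^2-\kappa_0|\underline a|^2\in C_0^\infty([0,T]\times\R^d).
\end{gather*}
By \eqref{eq:reg}, $(V-W)\underline a=0$. As $K(t)$ is the closure of the open set $\{\underline a(t)\ne0\}$, the function $V-W(t)$ vanishes to infinite order on $K(t)$.

Let $(\tilde a,\tilde\phi)$ solve \eqref{eq:Gre} with this $W$, with $F=0$, and with data $(\kappa\underline a(0),\underline\phi(0))$. The pair $(\kappa_0\underline a,\underline\phi)$ solves the same system up to a source which is $\O(\eps)$ in $H^\infty$. Now $\mathcal L$ commutes with derivatives, so the usual energy estimate for \eqref{eq:Z} gives, for $s>d/2+1$,
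\[
\frac d{dt}\|Z\|_{H^s}\le C\|Z\|_{H^s}+C\|Z\|_{H^s}^2+C\eps,\qquad\|Z(0)\|_{H^s}\le C|\kappa-\kappa_0|.
\]
Hence $(\tilde a,\tilde\phi)$ exists on $[0,T]$ for $\eps$ small, and for some $\nu>0$,
\begin{equation}\label{eq:conv}
\tilde a-\kappa_0\underline a=\O(\eps^\nu),\qquad\nabla\tilde\phi-\nabla\underline\phi=\O(\eps^\nu)\qquad\text{in }H^\infty.
\end{equation}
By \eqref{eq:Gre}, $\d_t\tilde\phi$ is bounded in $H^\infty$ as well.

\smallbreak
\emph{Step 2: localization.} Let $Y^\eps$ and $Y$ be the flows of $\nabla\tilde\phi$ and $\nabla\underline\phi$. By \eqref{eq:conv}, $Y^\eps-Y=\O(\eps^\nu)$ in $C^1$. The spatial derivatives of positive order of $Y^\eps$ and of its inverse are uniformly bounded. As in \cite[Section~3]{Ca23}, we follow the flow and set
\[
A(t,y)=\sqrt{\det\nabla_yY^\eps(t,y)}\;\tilde a\big(t,Y^\eps(t,y)\big).
\]
Then $A$ is bounded in $H^\infty$, and
\begin{equation}\label{eq:A}
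\d_tA=\eps\mathcal DA,
\end{equation}
where $\mathcal D$ is a second order differential operator in $y$, whose coefficients are uniformly bounded together with their spatial derivatives. On the open set $O=\R^d\setminus K(0)$ we have $A(0)=0$, so
\[
\sup_{t\in[0,T]}\sum_{|\beta|\le s}\|\d^\beta A\|_{L^2(O)}\le C_s\eps\sup_{t\in[0,T]}\sum_{|\beta|\le s+2}\|\d^\beta A\|_{L^2(O)}.
\]
By iteration, the left hand side is $\O(\eps^\infty)$. Thus all spatial derivatives of $\tilde a(t)$ are $\O(\eps^\infty)$ in $L^2$ outside $Y^\eps(t,K(0))$. This last set lies within distance $C\eps^\nu$ of $K(t)$. By Taylor's formula, we deduce:

\smallbreak\noindent
$(*)$ If $\theta\in C_0^\infty([0,T]\times\R^d)$ and $\theta(t)$ vanishes to infinite order on $K(t)$ for all $t$, then $\theta\,\d_x^\beta\tilde a=\O(\eps^\infty)$ in $H^\infty$ for every $\beta$.

\smallbreak
\emph{Step 3: conclusion.} Let $\tilde q=\tilde ae^{i\tilde\phi/\eps}$, and let $\chi$ be one of the functions $\chi_1,\dots,\chi_N$, $\sum_j\chi_j$. Then $\chi\tilde q$ solves \eqref{eq:q} up to the remainder
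\[
\Big[i\eps\d_t+\frac{\eps^2}2\Delta,\chi\Big]\tilde q-\chi(V-W)\tilde q+\chi(1-\chi^2)|\tilde q|^2\tilde q.
\]
Near each point of $\supp\underline a$, $\chi$ is identically $0$ or identically $1$. So the remainder is $\O(\eps^\infty)$ in $H^\infty$, by $(*)$. The datum of $\chi_j\tilde q$ is $\kappa\alpha_je^{i\varphi_j/\eps}$. Lemma~\ref{lem:stab}, with $b=\chi\tilde a$ and $\Phi=\tilde\phi$, shows that all the solutions exist on $[0,T]$, and that
\[
\kappa u_j^\eps=\chi_j\tilde q+\O(\eps^\infty),\qquad\kappa u^\eps=\sum_j\chi_j\tilde q+\O(\eps^\infty)
\]
in $L^\infty([0,T],L^2\cap L^\infty)$. This proves \eqref{eq:superp}.\qed

\subsection{Nonlinear interference: proof of Proposition~\ref{prop:fail}}
Apply the above construction to each state separately. The function $\tilde a/\kappa$ solves the second equation of \eqref{eq:Gre} with $F=0$, which is linear in the amplitude, and its datum is $\alpha_j$. It is therefore bounded in $H^\infty$. By \eqref{eq:A}, $A/\kappa=\alpha_j+\O(\eps)$, and so $\tilde a/\kappa\to a_j$ uniformly.

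We thus obtain functions $w_j=u_j^\eps+\O(\eps^\infty)$, $j=1,2$, with the following properties. They solve the equation in \eqref{eq:NLS} up to $\O(\eps^\infty)$. The functions $\d_tw_j$, $\nabla w_j$, $\Delta w_j$ are bounded by negative powers of $\eps$. Finally, $|w_j|\to|a_j|$ uniformly.

Suppose that superposition holds on $[0,T]$. Then $z=u^\eps-w_1-w_2$ is $\O(\eps^\infty)$ in $L^\infty$, and
\[
\Big(i\eps\d_t+\frac{\eps^2}2\Delta-V\Big)z=\eps^\gamma\mathcal N+\O(\eps^\infty),
\]
where
\[
\mathcal N=2|w_1|^2w_2+w_1^2\bar w_2+2|w_2|^2w_1+w_2^2\bar w_1.
\]
Multiply by $\theta\overline{\mathcal N}$, with $0\le\theta\in C_0^\infty((0,T)\times\R^d)$, and integrate by parts. This gives $\iint\theta|\mathcal N|^2\to0$.

Now consider the trajectory of $\nabla\phi_1$ through a point where $a_1a_2\ne0$. Along it, $a_1$ never vanishes. The ratio $|a_2/a_1|$ is continuous along it, equal to zero at $t=0$, and positive at a later time. So the open set $\{0<|a_2|<|a_1|/4\}$ is not empty, and we may take $\theta\not\equiv0$ supported in it. Since
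\[
|\mathcal N|\ge|w_1||w_2|\big(|w_1|-3|w_2|\big),
\]
$|\mathcal N|$ is bounded from below on $\supp\theta$ by a positive constant, for $\eps$ small. This is a contradiction.\qed

\end{document}
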